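\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.2in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand\cG{\mathcal G}
\newcommand{\E}[1]{{\mathbf E}\left[#1\right]}
\newcommand{\p}[1]{{\mathbf P}\left(#1\right)}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\Po}{\operatorname{Po}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}

\title{The critical curve of a branching process with deletions and mergers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Eslava, Penington and Skerman introduced a graph process $\cG(p,q)$ that models the exploration of a percolation cluster in the hypercube. It is a branching process with Poisson offspring of mean $1+p$, subject to deletions and mergers governed by a probability $q$. For small $p$ they proved survival and extinction on the two sides of a window $q=\frac25p+O(p^2)$. They conjectured that there is a single critical value, and asked whether the survival probability is monotone in $p$ and $q$.

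We prove the conjecture for small $p$. The process survives with positive probability if and only if $q<q_c(p)$, where $q_c$ is smooth, is analytic for $p>0$, and satisfies $q_c(p)=\frac25p-\frac8{25}p^2+O(p^3)$. In this range the survival probability is monotone in both parameters and vanishes linearly at the critical curve.

We also show that over the whole parameter space the survival probability is monotone in neither $p$ nor $q$.
\end{abstract}

\section{Introduction}\label{sec:intro}

We study the survival of a branching process in which close relatives interact: an individual can lose offspring because of its neighbours in the genealogy, and cousins can merge into one individual. The process was defined by Eslava, Penington and Skerman \cite{EPS} to capture the effect of 4-cycles on percolation in the hypercube $Q_d$ and the lattice $\Z^d$. Its natural couplings are not monotone, so even the existence of a threshold needs proof. Our main theorem establishes the threshold for small $p$ and describes the transition there. The link to percolation and the earlier work are discussed in Section~\ref{sec:earlier}.

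\subsection{Definition of the graph process $\cG(p,q)$}

Take $p>-1$ and $q\in[0,1]$. Throughout, we write
\[
\lambda:=1+p\qquad\text{and}\qquad m_k:=\lambda(1-q)^k .
\]
The process $\cG(p,q)=(G_n)_{n\ge0}$ is an increasing sequence of graphs. The vertices of $G_n$ are divided into generations $I_0,\dots,I_n$, and edges join consecutive generations. The neighbours of a vertex in the previous generation are its \emph{parents}, and those in the next generation are its \emph{children}. Distinct vertices with a common parent are \emph{siblings}.

The graph $G_0$ is a single vertex, the root. We obtain $G_{n+1}$ from $G_n$ in two stages.
\begin{enumerate}
\item For $u\in I_n$, let $k_u$ be the number of vertices of $G_n$ at distance exactly three from $u$. Independently for each $u$, create a number $\xi_u\sim\Po(\lambda)$ of \emph{potential offspring}, and delete each independently with probability $1-(1-q)^{k_u}$. Those that remain are the \emph{offspring} of $u$, and are joined to $u$. Their number $c_u$ has law $\Po(m_{k_u})$.
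\item Two offspring are \emph{cousins} if their parents are siblings; equivalently, if they are at distance four. \emph{Link} each pair of cousins independently with probability $q$. Merge each connected component of links into one vertex, replacing multiple edges by single edges. The resulting vertices form $I_{n+1}$.
\end{enumerate}
Let $Z_n:=|I_n|$, and define the survival probability
\[
\theta(p,q):=\p{Z_n>0\text{ for all }n\ge1}.
\]
Comparison with a Galton--Watson process gives $\theta(p,q)=0$ for $p\le0$.

\subsection{Main results}

Theorem~1.1 of \cite{EPS} states that there is a constant $C$ such that, for all sufficiently small $p>0$,
\[
\theta(p,q)>0\ \text{ if }q<\tfrac25p(1-Cp),\qquad \theta(p,q)=0\ \text{ if }q>\tfrac25p(1+Cp).
\]
Its authors conjectured that a single critical value $q_c(p)$ separates the two phases, and left open whether $\theta$ is monotone in $p$ or $q$. Our first theorem closes the window and settles both problems for small $p$.

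\begin{thm}\label{thm:main}
There exist $p_0>0$ and a strictly increasing $C^\infty$ function $q_c:[0,p_0]\to[0,1)$, real-analytic on $(0,p_0]$, such that the following hold for $0\le p\le p_0$ and $q\in[0,1]$.
\begin{enumerate}
\item[(i)] $\theta(p,q)>0$ if and only if $q<q_c(p)$. In particular, the critical process dies out almost surely.
\item[(ii)] The function $q_c$ and its inverse $p_c$ satisfy
\[
q_c(p)=\frac25p-\frac8{25}p^2+O(p^3),\qquad p_c(q)=\frac52q+5q^2+O(q^3).
\]
\item[(iii)] On the region $q\le q_c(p)$, $\theta$ is the restriction of a $C^\infty$ function that is real-analytic for $q>0$, and
\[
\partial_p\theta=2+O(p),\qquad \partial_q\theta=-5+O(p),\qquad \theta=(5+O(p))(q_c(p)-q).
\]
On $(-1,p_0]\times[0,1]$, $\theta$ is non-decreasing in $p$ and non-increasing in $q$, strictly so where it is positive.
\item[(iv)] As $q\downarrow q_c(p)$, we have $\E{\sum_nZ_n}\sim A(p)/(q-q_c(p))$, where $A(p)=\frac25+O(p)$.
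\end{enumerate}
\end{thm}

Since $q_c$ is smooth at $0$, it has an asymptotic expansion to every order. We do not compute a numerical value for $p_0$.

For bond percolation with edge probability $\rho$ on $Q_d$ or $\Z^d$, with vertex degree $\Omega$, the parameters proposed in \cite{EPS} are $p(\rho):=(\Omega-1)\rho-1$ and $q_b:=(\Omega-1)^{-2}$. Setting $\rho_c:=(1+p_c(q_b))/(\Omega-1)$ in Theorem~\ref{thm:main} gives the following. It replaces the window of width $O(\Omega^{-5})$ in \cite[Corollary~1.2]{EPS} by a point.

\begin{cor}\label{cor:rho}
For all sufficiently large $\Omega$ there is
\[
\rho_c=(\Omega-1)^{-1}+\frac52(\Omega-1)^{-3}+5(\Omega-1)^{-5}+O(\Omega^{-7})
\]
such that, for $0<\rho\le(1+p_0)/(\Omega-1)$, the process $\cG(p(\rho),q_b)$ survives with positive probability if and only if $\rho>\rho_c$.
\end{cor}

Our second theorem shows that monotonicity fails, in both parameters, when $p$ is large. For $0<\mu<\lambda$, define $q_\mu=q_\mu(p)$ by
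\begin{equation}\label{eq:qmu}
\lambda(1-q_\mu)^\lambda=\mu .
\end{equation}
Then $q_\mu$ is decreasing in $\mu$, and $q_\mu\sim\lambda^{-1}\log\lambda$ for fixed $\mu$ as $p\to\infty$.

\begin{thm}\label{thm:nonmono}
\begin{enumerate}
\item[(i)] For all $p$ and $q$, we have $\theta(p,q)\le2\lambda^5e^{-\lambda q/2}$. Hence $p\mapsto\theta(p,q)$ is not monotone for any $q\in(0,q_c(p_0))$.
\item[(ii)] We have
\[
\lim_{p\to\infty}\theta(p,q_\mu)=0\ \text{ if }1<\mu\le\tfrac65,\qquad
\liminf_{p\to\infty}\theta(p,q_\mu)\ge\mu e^{-\mu}\ \text{ if }0<\mu<1 .
\]
Hence, for all sufficiently large $p$, the function $q\mapsto\theta(p,q)$ is not monotone: $0<q_{6/5}<q_{1/2}$, and $\theta(p,q_{6/5})$ is smaller than both $\theta(p,0)$ and $\theta(p,q_{1/2})$.
\end{enumerate}
\end{thm}

\subsection{Outline}

Section~\ref{sec:earlier} discusses earlier work and open questions. In Section~\ref{sec:outline} we state three propositions and deduce Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:blocks}--\ref{sec:expansion}. Section~\ref{sec:large} contains the proof of Theorem~\ref{thm:nonmono}, and a random graph lemma is left to the Appendix.

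\section{Link to percolation and earlier work}\label{sec:earlier}

When a percolation cluster is explored generation by generation, a new edge can close a 4-cycle in two ways. It can lead back to a vertex already explored, or it can meet another new edge. The deletions and mergers of $\cG(p,q)$ model these two events; see \cite[Section~2]{EPS}. The critical probability for percolation on $\Z^d$ and on $Q_d$ is
\[
(\Omega-1)^{-1}+\tfrac52(\Omega-1)^{-3}+O(\Omega^{-4}),
\]
by work of Hara and Slade \cite{HS95} and of van der Hofstad and Slade \cite{HS06}. An expansion exists to all orders \cite{HS05}, and Corollary~\ref{cor:rho} comes from the analogous expansion for the model. The model ignores longer cycles, so we make no claim that its further coefficients agree with those of percolation.

To our knowledge, the bounds of \cite{EPS} are the best previously known for $\cG(p,q)$. From that paper we take the notion of a renewed vertex, the auxiliary process $\cG'(p,q)$, and the division of $k_u$ into great-grandparents and other relatives. There, the renewed vertices in every $N$th generation give a Galton--Watson process lying inside $\cG(p,q)$, which yields a sufficient condition for survival. Here we cut the process at \emph{all} renewed vertices, which gives an exact Galton--Watson representation. The work lies in showing that the pieces are small and depend smoothly on $(p,q)$.

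Deducing analyticity from an exponential tail, by bounding complex weights, goes back to Kesten \cite{K81}; see also \cite{GP}. In our setting the number of Bernoulli variables can be quadratic in the size of a piece, so we count only their successes, and we treat $q=0$ separately by a polynomial inequality. Passing from a smooth offspring law to a smooth survival probability is standard, and we proceed much as Janson, Riordan and Warnke do in \cite[Section~4]{JRW}.

\subsection{Open questions}

We do not know whether a single critical value of $q$ exists for every $p$. Theorem~\ref{thm:nonmono} shows that this cannot follow from monotonicity of $\theta$. It also suggests a place to look for a counterexample: is $\theta(p,q_{6/5})$ exactly zero for large $p$? We prove only that it tends to zero. Similarly, for fixed $q>0$, we do not know whether the process dies out almost surely for all large $p$.

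\section{Outline of the proof of Theorem~\ref{thm:main}}\label{sec:outline}

A vertex $v\in I_n$ is \emph{renewed} if the only other vertices of $G_n$ within distance three of $v$ are one parent, one grandparent and one great-grandparent. The process $\cG'(p,q)$ follows the same rules as $\cG(p,q)$, but its root $o$ starts with a path of three ancestors, in generations $-1,-2,-3$. These ancestors have no further offspring. Thus $o$ is renewed.

The \emph{stopped} version of either process is obtained by forbidding renewed vertices other than the root to reproduce. We call these vertices \emph{stopped}. The vertices that are allowed to reproduce, including the root, form the \emph{block}. For $\cG'(p,q)$, let $B$ be the block and $N$ the number of stopped vertices. Let $\hat B$ and $\hat N$ be the same objects for $\cG(p,q)$.

\begin{prop}\label{prop:GW}
There exists $\delta>0$ such that the following holds for $|p|\le\delta$ and $q\in[0,1]$. The variables $|B|,N,|\hat B|,\hat N$ are almost surely finite. The vertices of $\cG(p,q)$ are partitioned into blocks that form a Galton--Watson tree. The size and number of child blocks of the first block are distributed as $(|\hat B|,\hat N)$, and those of the other blocks are independent copies of $(|B|,N)$.
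\end{prop}

Define
\[
\Psi(p,q,t):=\E{\sum_{j=0}^{N-1}(1-t)^j},\qquad \nu(p,q):=\Psi(p,q,0)=\E N,\qquad b(p,q):=\E{|B|},
\]
and define $\hat\Psi,\hat\nu,\hat b$ in the same way from $\hat N$ and $\hat B$. Note that $t\Psi=1-\E{(1-t)^N}$.

\begin{prop}\label{prop:smooth}
There exist $\delta,t_0>0$ such that $\Psi,\hat\Psi,b,\hat b$ are $C^\infty$ for $|p|<\delta$, $q\in[0,1]$ and $|t|<t_0$. They are real-analytic where also $0<q<1$.
\end{prop}

To apply the implicit function theorem at $q=0$, we extend these functions smoothly to small negative $q$. The values for $q<0$ play no further role.

\begin{prop}\label{prop:expand}
We have $\nu(0,0)=\hat\nu(0,0)=1$ and
\begin{equation}\label{eq:nulinear}
\nu(p,q)=1+b(0,0)\left(p-\tfrac52q\right)+O(p^2+q^2).
\end{equation}
The solution $p=p_c(q)$ of $\nu(p,q)=1$ near the origin satisfies $p_c(q)=\frac52q+5q^2+O(q^3)$.
\end{prop}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
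By \eqref{eq:nulinear} there is $\eps>0$ such that $\partial_p\nu>0>\partial_q\nu$ on $[-\eps,\eps]\times[0,\eps]$. The implicit function theorem gives a smooth increasing function $q_c$ on an interval $[0,p_0]$, inverse to $p_c$, with $\nu(p,q_c(p))=1$. It is analytic for $p>0$, since there $q_c(p)>0$. We take $p_0\le\eps$ so small that $q_c(p)\le p$. Inverting the expansion in Proposition~\ref{prop:expand} proves (ii).

Let $0\le p\le p_0$. If $q\le\eps$, then $\nu>1$ exactly when $q<q_c(p)$. We have $\p{N=0}\ge e^{-\lambda}>0$ and $\p{\hat N\ge1}>0$. So (i) follows in this case from Proposition~\ref{prop:GW} and the Galton--Watson criterion \cite{AN}. If $q>\eps$, note that $k_u\ge1$ from generation $3$ on. Hence $\E{Z_{n+1}}\le\lambda(1-q)\E{Z_n}$ for $n\ge3$. Since $\lambda(1-q)<1$, the process dies out. This proves (i).

At $(p,q)=(0,0)$, the variable $N$ has mean one and is not constant. Therefore $\Psi(0,0,0)=1$ and $\partial_t\Psi(0,0,0)=-\E{\binom N2}<0$. Near the origin there is thus a smooth function $\tau(p,q)$, analytic for $q>0$, with $\tau(0,0)=0$ and $\Psi(p,q,\tau)=1$. It has the same sign as $\nu-1$.

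If $\nu>1$, then $1-\tau\in(0,1)$ is a fixed point of the generating function of $N$. It is therefore the extinction probability of the Galton--Watson process with offspring $N$. After decreasing $p_0$, we obtain for $q\le q_c(p)$ that
\[
\theta(p,q)=1-\E{(1-\tau)^{\hat N}}=\Theta(p,q),\qquad\text{where }\Theta:=\tau\,\hat\Psi(p,q,\tau).
\]
The function $\Theta$ is smooth near the origin and analytic for $q>0$.

For $q=0$ the process is a Poisson Galton--Watson process, so $\Theta(p,0)=2p+O(p^2)$ as $p\downarrow0$. Thus $\partial_p\Theta(0,0)=2$. Differentiating $\Theta(p,q_c(p))=0$ then gives $\partial_q\Theta(0,0)=-5$. As $q\le q_c(p)\le p$, the estimates on the derivatives in (iii) follow. The rest of (iii) follows by integration and by (i), after decreasing $p_0$ once more.

Finally, if $\nu<1$, Proposition~\ref{prop:GW} gives $\E{\sum_nZ_n}=\hat b+\hat\nu b/(1-\nu)$. So (iv) holds with $A(p)=\hat\nu b/|\partial_q\nu|$, evaluated at $(p,q_c(p))$. This is smooth in $p$, and $A(0)=\frac25$ by Proposition~\ref{prop:expand}.
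\end{proof}

\subsection{Overview of Sections~\ref{sec:blocks}--\ref{sec:expansion}}

In Section~\ref{sec:blocks} we prove a branching property, and show that blocks have an exponential moment uniformly in $q$. In Section~\ref{sec:smooth} we deduce that expectations of functions of a block are smooth. In Section~\ref{sec:expansion} we compute the expansion by comparing a block with the set of its children.

\section{Broods and blocks, proof of Proposition~\ref{prop:GW}}\label{sec:blocks}

\subsection{The branching property}

Let $W\subseteq I_n$ be the set of all children of a vertex $u$. We call $W$ a \emph{brood} if $u$ is the only parent of each member of $W$. The members of a brood have the same value of $k_w$, since $u$ is their only neighbour in $G_n$. The \emph{type} of the brood is $(s,k,d)$, where $s=|W|$, $k$ is this common value, and $d$ is the number of parents of $u$.

\begin{lem}\label{lem:brood}
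Let $W_1,\dots,W_r$ be distinct broods in $I_n$. Given $G_n$, the descendants of $W_1,\dots,W_r$ and those of the rest of $I_n$ form $r+1$ disjoint, independent processes. The law of the process descending from $W_i$ depends only on the type of $W_i$.
\end{lem}

\begin{proof}
Let $W$ be a brood of type $(s,k,d)$ with parent $u$. Let $D_j$ be the set of its descendants in $I_{n+j}$, with $D_0=W$, and put $D:=\bigcup_jD_j$.

The set $D_0$ contains all siblings of its members. If $D_j$ has this property, then every cousin of an offspring of $D_j$ is again an offspring of $D_j$. So all parents of vertices of $D_{j+1}$ lie in $D_j$, and $D_{j+1}$ has the same property. By induction, no link joins an offspring of $D$ to any other offspring, and $D$ is attached to the rest of the graph only through $u$.

A vertex $v\in D_j$ is at distance $j+1$ from $u$. Hence the number of vertices outside $D$ counted by $k_v$ is $k$, $d$, $1$ or $0$, according as $j=0$, $j=1$, $j=2$ or $j\ge3$. The other vertices counted by $k_v$ are determined by the graph on $D\cup\{u\}$. Conversely, a vertex outside $D$ in generation $n$ or later is at distance at least three from $u$. It is therefore at distance at least four from $D$, and its value of $k$ does not depend on $D$. Thus each of the $r+1$ processes is built from its own independent random variables, and the rules for a brood involve only its type.
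\end{proof}

A renewed vertex $v$ forms a brood of type $(1,1,1)$, as does the root of $\cG'(p,q)$. For such vertices, Lemma~\ref{lem:brood} is the renewal property of \cite[Lemmas~4.1 and~4.2]{EPS}.

\subsection{The size of a block}

The rest of this section, and Section~\ref{sec:smooth}, apply equally to $B$ and $\hat B$; we write $B$ for either. Let
\[
X:=\sum_{u\in B}\xi_u\qquad\text{and}\qquad S:=|B|+X .
\]

\begin{lem}\label{lem:exp}
There exist $\delta,\eta,C>0$ such that $\E{e^{\eta S}}\le C$ for all $|p|\le\delta$ and $q\in[0,1]$.
\end{lem}

\begin{proof}
We give each vertex of the stopped process a level. The root has level $0$. Any other vertex $v$ has level $\ell(u)+1$ if it has a single parent $u$ and no siblings, and level $0$ otherwise. A vertex of level $3$ is renewed, so all vertices of $B$ have level at most $2$. Set
\[
w_0:=1,\quad w_1:=\tfrac{15}{16},\quad w_2:=\tfrac34,\quad w_3:=0,\qquad \Phi_n:=\sum_{u\in B\cap I_n}w_{\ell(u)} .
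\]
For $j\in\{0,1,2\}$, let $\phi_j(1):=w_{j+1}$ and $\phi_j(i):=i$ for $i\ne1$. Each $\phi_j$ is non-decreasing. We claim that
\begin{equation}\label{eq:potential}
\Phi_{n+1}\le\sum_{u\in B\cap I_n}\phi_{\ell(u)}(c_u)\le\sum_{u\in B\cap I_n}\phi_{\ell(u)}(\xi_u).
\end{equation}

Give each offspring of $u$ mass $w_{\ell(u)+1}$ if $c_u=1$, and mass $1$ otherwise. The middle term of \eqref{eq:potential} is the total mass. It suffices to check that, for each $v\in I_{n+1}$, the offspring that form $v$ have total mass at least $w_{\ell(v)}$.

Suppose $v$ is a single offspring of $u$. Then either $c_u=1$ and $\ell(v)=\ell(u)+1$, or the mass is $1$. Suppose instead that $v$ is formed from two or more offspring. Each of them has a cousin, so its parent has a sibling and is at level $0$. Each therefore has mass at least $\frac{15}{16}$, and the total exceeds $1$. This proves \eqref{eq:potential}.

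For $\xi\sim\Po(1)$ we have $\E{\phi_j(\xi)}-w_j=1-w_j-e^{-1}(1-w_{j+1})$. The three values are
\[
-\frac1{16e},\qquad \frac1{16}-\frac1{4e},\qquad \frac14-\frac1e,
\]
and all are negative. So there is $\beta>0$ with $\E{e^{\beta(\phi_j(\xi)-w_j)}}<1$ for each $j$. By continuity there are $\delta,\eta>0$ such that, for $|p|\le\delta$ and $\xi\sim\Po(\lambda)$,
\[
\E{\exp\big(\beta(\phi_j(\xi)-w_j)+\eta(1+\xi)\big)}\le1\qquad(j=0,1,2).
\]
Let $S_n$ be the sum of $1+\xi_u$ over the vertices $u\in B$ in generations before $n$. By \eqref{eq:potential}, $\exp(\beta\Phi_n+\eta S_n)$ is a supermartingale with initial value $e^\beta$. Monotone convergence gives $\E{e^{\eta S}}\le e^\beta$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:GW}]
Finiteness follows from Lemma~\ref{lem:exp}. Apply Lemma~\ref{lem:brood} to the renewed vertices, one generation at a time. Erasing the descendants of a renewed vertex $v$ does not affect the rest of the process. Those descendants, together with $v$ and its three nearest ancestors, form an independent copy of $\cG'(p,q)$. A descendant of $v$ is renewed in the whole process exactly when it is renewed in this copy. So $\cG(p,q)$ is obtained from its stopped version by attaching independent copies of $\cG'(p,q)$ at the stopped vertices, and the same holds for $\cG'(p,q)$. Iterating gives the result.
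\end{proof}

\section{Transcripts, proof of Proposition~\ref{prop:smooth}}\label{sec:smooth}

We generate the stopped process using coins with success probability $q$, always examining vertices and pairs in a fixed order. Each generation takes three steps.
\begin{enumerate}
\item Reveal $\xi_u$ for each vertex $u$ of the block in that generation.
\item For each potential offspring of $u$, toss up to $k_u$ coins. Stop at the first success, which deletes it.
\item Go through the pairs of cousins. Skip a pair that is already connected by links. Otherwise toss a coin, and link the pair on a success.
\end{enumerate}
Skipping pairs does not change the law of the components. The list $\omega$ of all outcomes is the \emph{transcript}. A finite transcript with $i$ successes and $j$ failures has probability
\begin{equation}\label{eq:weight}
P_{p,q}(\omega)=\frac{e^{-\lambda|B|}\lambda^X}{\prod_{u\in B}\xi_u!}\;q^i(1-q)^j .
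\end{equation}
Each success removes one vertex, and $k_u\le X+3$ for $u\in B$. Therefore
\begin{equation}\label{eq:ij}
i\le X\le S\qquad\text{and}\qquad i+j\le X(X+3)+\tfrac12X^2\le2S^2 .
\end{equation}
In particular, only finitely many transcripts have a given value of $S$.

Take $\delta,\eta$ from Lemma~\ref{lem:exp}, with $\delta\le\eta/4$, and let $t_0:=\eta/8$.

\begin{lem}\label{lem:smooth}
Suppose that $F(\omega,t)$ is holomorphic in $|t|<t_0$ for each finite transcript $\omega$, and that $|F|\le Ce^{\eta S/4}$. Then $\E F$ is $C^\infty$ on $(-\delta,\delta)\times[0,1]\times(-t_0,t_0)$, and is real-analytic where $0<q<1$.

If moreover $F$ does not depend on $t$ and vanishes on transcripts with fewer than $r$ successes, then $\E F=O(q^r)$, uniformly for $|p|\le\delta/2$.
\end{lem}

\begin{proof}
Write $\E F=\sum_nf_n$, where $f_n(p,q,t):=\sum_{\omega:\,S=n}F(\omega,t)P_{p,q}(\omega)$. We use \eqref{eq:weight} to define $f_n$ for complex arguments. For complex $p$ and real $q\in[0,1]$, we have $|P_{p,q}(\omega)|\le e^{|p|S}P_{0,q}(\omega)$. By Lemma~\ref{lem:exp}, for complex $|p|<\delta$ and $|t|<t_0$,
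\begin{equation}\label{eq:fn}
|f_n(p,q,t)|\le Ce^{\eta n/2}\sum_{\omega:\,S=n}P_{0,q}(\omega)\le C'e^{-\eta n/2}\qquad(q\in[0,1]).
\end{equation}

By \eqref{eq:ij}, $f_n$ is a polynomial in $q$ of degree at most $2n^2$. Markov's polynomial inequality \cite[Chapter~5]{BE} states that a polynomial $Q$ of degree at most $D$ satisfies
\[
\max_{[0,1]}|Q'|\le2D^2\max_{[0,1]}|Q| .
\]
It extends to complex coefficients on multiplying by a unit scalar and taking real parts. Hence $|\partial_q^lf_n|\le C'(8n^4)^le^{-\eta n/2}$ for every $l$. Together with Cauchy's estimates in $p$ and $t$, this shows that the series of partial derivatives of any order converges locally uniformly. So $\E F$ is $C^\infty$.

Under the additional hypothesis, each $f_n$ is divisible by $q^r$. Then the $q$-derivatives of $\E F$ of order less than $r$ vanish at $q=0$, and Taylor's theorem gives the last assertion.

For analyticity, fix $q_*\in(0,1)$. Choose $\eps>0$ with $(1+\eps)/(1-\eps)\le e^{\eta/4}$, and put $q':=(1-\eps)q_*$. For complex $z$ with $|z-q_*|<\eps q_*$, we have $|z|\le e^{\eta/4}q'$ and $|1-z|\le1-q'$. Since $i\le S$,
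\[
|z^i(1-z)^j|\le e^{\eta S/4}(q')^i(1-q')^j .
\]
As in \eqref{eq:fn}, we get $|f_n(p,z,t)|\le C'e^{-\eta n/4}$. Thus $\sum_nf_n$ converges uniformly on a complex neighbourhood, and its sum is holomorphic there.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:smooth}]
We have $|B|\le S$ and $\big|\sum_{j<N}(1-t)^j\big|\le Se^{t_0S}$. So Lemma~\ref{lem:smooth} applies to each of the four functions.
\end{proof}

\section{Local averages, proof of Proposition~\ref{prop:expand}}\label{sec:expansion}

We work with the stopped version of $\cG'(p,q)$. For a vertex $v$, let $d_v$, $h_v$, $g_v$ and $s_v$ be its numbers of parents, grandparents, great-grandparents and siblings. Let $a_v:=k_v-g_v$, the number of vertices in the previous generation at distance three from $v$. For a polynomial $f$ in these statistics, define
\[
\av f:=\frac1b\,\E{\sum_{u\in B}f_u}.
\]
By Lemma~\ref{lem:smooth}, $\av f$ is smooth in $(p,q)$. We write $\av f_0$ for its value at the origin.

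Let $B^+$ be the set of children of vertices of $B$. It consists of $B\setminus\{o\}$ and the $N$ stopped vertices. The stopped vertices have the same statistics as $o$, so $\sum_{v\in B^+}f_v=\sum_{u\in B}f_u+(N-1)f_o$. In particular,
\begin{equation}\label{eq:balance}
\E{\sum_{v\in B^+}f_v}=b\av f\qquad\text{whenever }\nu=1 .
\end{equation}

Let $M$ be the number of successful tosses for pairs of cousins. We use two facts repeatedly.
\begin{itemize}
\item Given the process up to generation $n$, the variables $c_u$ for $u\in B\cap I_n$ are independent, with laws $\Po(m_{k_u})$.
\item A function of the transcript that is bounded by a polynomial in $S$, and vanishes unless $M\ge r$, has expectation $O(q^r)$. This follows from Lemma~\ref{lem:smooth}.
\end{itemize}

\subsection{The mean of $N$}

A vertex with a sibling is not renewed, so the siblings of a vertex of $B$ lie in $B$. We write $\sum_{u\sim u'}$ for a sum over ordered pairs of siblings in $B$.

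\begin{lem}\label{lem:links}
Let $\psi(u,u')$ be a symmetric polynomial in the statistics of $u$ and $u'$. Let $M_\psi$ be the sum of $\psi(u,u')$ over the successful tosses for pairs of cousins, where $u$ and $u'$ are the parents of the pair. Then
\[
\E{M_\psi}=\frac q2\,\E{\sum_{u\sim u'}m_{k_u}m_{k_{u'}}\psi(u,u')}+O(q^3).
\]
\end{lem}

\begin{proof}
Given everything before it, each toss succeeds with probability $q$. So $\E{M_\psi}$ is $q$ times the expected sum of $\psi$ over the pairs that are tossed. A pair is skipped only if it is connected by at least two earlier links. Hence this sum equals $\frac12\sum_{u\sim u'}c_uc_{u'}\psi(u,u')$ unless $M\ge2$. Now apply the two facts above.
\end{proof}

Since $|B^+|=\sum_{u\in B}c_u-M$, we have $N-1=\sum_{u\in B}(c_u-1)-M$. Take expectations, use Lemma~\ref{lem:links} with $\psi=1$, and expand the powers of $1-q$. Since $\sum_{u\sim u'}1=\sum_us_u$ and $\sum_{u\sim u'}(k_u+k_{u'})=2\sum_us_uk_u$, we obtain
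\begin{equation}\label{eq:master}
\frac{\nu-1}b=\lambda\Big(1-q\av k+q^2\av{\tbinom k2}\Big)-1-\frac q2\lambda^2\big(\av s-2q\av{sk}\big)+O(q^3).
\end{equation}
In particular $\nu(0,0)=1$. Likewise, when $q=0$ we have $\hat N-1=\sum_{u\in\hat B}(\xi_u-1)$, so $\hat\nu(0,0)=1$.

\begin{lem}\label{lem:zero}
We have $\av s_0=1$, $\av{s^2}_0=\av k_0=\av{sk}_0=2$ and $\av{\binom k2}_0=\frac32$.
\end{lem}

\begin{proof}
At the origin the graph is a tree, so $k=1+a$. A child $v$ of $u$ has $s_v=\xi_u-1$ and $a_v=s_u$. Let $\xi\sim\Po(1)$. By \eqref{eq:balance}, for any polynomial $f$,
\[
\av{f(s,a)}_0=\av{\E{\xi f(\xi-1,s)}}_0=\av{\E{f(\xi,s)}}_0,
\]
where the inner expectations are over $\xi$ only. Taking $f$ to depend only on its first argument shows that $s$ has the moments of $\Po(1)$. For general $f$, it then follows that $(s,a)$ has the moments of two independent $\Po(1)$ variables. This gives the stated values.
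\end{proof}

Substituting these values into \eqref{eq:master} proves \eqref{eq:nulinear}. It follows that $p_c(q)=\frac52q+O(q^2)$.

\subsection{Averages on the critical curve}

\begin{lem}\label{lem:first}
For $p=p_c(q)$ we have $\av s=1+q+O(q^2)$ and $\av k=2+\frac12q+O(q^2)$.
\end{lem}

\begin{proof}
Let $\psi(u,u'):=1+\frac12(s_u+s_{u'})$. We claim that on the event $\{M\le1\}$,
\begin{gather}
\sum_{v\in B^+}s_v=\sum_{u\in B}c_u(c_u-1),\qquad
\sum_{v\in B^+}a_v=\sum_{u\in B}c_us_u-M_\psi,\qquad
\sum_{v\in B^+}(d_v-1)=M,\label{eq:id1}\\
\sum_{v\in B^+}(h_v-1)=\sum_{u\in B}c_u(d_u-1),\qquad
\sum_{v\in B^+}(g_v-1)=\sum_{u\in B}c_u(h_u-1).\label{eq:id2}
\end{gather}
On this event each $u\in B$ has $c_u$ distinct children, and two distinct vertices share at most one parent. This gives the first identity. For the others we consider each $v\in B^+$ separately.

Suppose $v$ is an unmerged offspring of $u$. Then $d_v=1$, $h_v=d_u$ and $g_v=h_u$. Also $a_v=s_u$, because if a sibling of $v$ has a second parent, that parent is a sibling of $u$.

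Suppose $v$ is the merged vertex, with parents $u$ and $u'$. The earlier generations form a tree. So $d_v=2$, $h_v=g_v=1$, $s_u=s_{u'}$ and $a_v=s_u-1$. The two offspring forming $v$ contribute $0$ to the right-hand sides in \eqref{eq:id2}. They contribute $2s_u$ to $\sum c_us_u$, and $2s_u-\psi(u,u')=a_v$. This proves the claim.

We now take expectations, using \eqref{eq:balance}. The event $\{M\ge2\}$ contributes $O(q^2)$. On the curve we have $\lambda=1+\frac52q+O(q^2)$ and $\av f=\av f_0+O(q)$. By Lemma~\ref{lem:zero}, the first identity gives
\[
\av s=\lambda^2\big(1-2q\av k\big)+O(q^2)=1+q+O(q^2).
\]
Lemma~\ref{lem:links} gives $\E{M_\psi}/b=\frac q2\av{s+s^2}_0+O(q^2)=\frac32q+O(q^2)$. Hence
\[
\av a=\lambda\big(\av s-q\av{sk}\big)-\tfrac32q+O(q^2)=1+\big(\tfrac52+1-2-\tfrac32\big)q+O(q^2)=1+O(q^2).
\]
Similarly, $\av{d-1}=\E M/b+O(q^2)=\frac12q+O(q^2)$.

Finally, $m_{k_u}=1+O(qS)$, while $d_u-1$ and $h_u-1$ vanish unless $M\ge1$. So \eqref{eq:id2} gives
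\[
\av{g-1}=\av{h-1}+O(q^2)=\av{d-1}+O(q^2)=\tfrac12q+O(q^2).
\]
Since $k=g+a$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:expand}]
Only the coefficient of $q^2$ remains. On the critical curve, \eqref{eq:master} and Lemmas~\ref{lem:zero} and~\ref{lem:first} give
\begin{align*}
0&=\lambda\big(1-2q-\tfrac12q^2+\tfrac32q^2\big)-1-\tfrac12q(1+5q)(1+q-4q)+O(q^3)\\
&=\lambda(1-q)^2-1-\tfrac12q-q^2+O(q^3).
\end{align*}
Therefore $\lambda=(1+\frac12q+q^2)(1+2q+3q^2)+O(q^3)=1+\frac52q+5q^2+O(q^3)$.
\end{proof}

\section{Large offspring mean, proof of Theorem~\ref{thm:nonmono}}\label{sec:large}

\subsection{Dependence on $p$}

\begin{proof}[Proof of Theorem~\ref{thm:nonmono}(i)]
Let $v\in I_2$ have $d_v$ parents. Every other vertex of $I_1$ is at distance three from $v$, so $k_v=Z_1-d_v$. Each grandchild $w$ of $v$ has the parents of $v$ among its great-grandparents, so $k_v+k_w\ge Z_1$. Hence every vertex of $I_5$ has an ancestor $u\in I_2\cup I_4$ with $k_u\ge Z_1/2$.

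Given $G_n$, a vertex $u\in I_n$ has on average at most $\lambda^{j}(1-q)^{k_u}$ descendants in $I_{n+j}$, for $j\ge1$. Thus
\[
\E{Z_5\mid Z_1}\le(1-q)^{Z_1/2}\big(\lambda^3\E{Z_2\mid Z_1}+\lambda\E{Z_4\mid Z_1}\big)\le2\lambda^4Z_1(1-q)^{Z_1/2}.
\]
With $z:=\sqrt{1-q}\le1-q/2$, we have $\E{Z_1z^{Z_1}}=\lambda ze^{-\lambda(1-z)}\le\lambda e^{-\lambda q/2}$. Since $\theta\le\E{Z_5}$, the bound follows. If $0<q<q_c(p_0)$, then $\theta(0,q)=0<\theta(p_0,q)$, while $\theta(p,q)\to0$ as $p\to\infty$.
\end{proof}

\subsection{Transitions between broods}

From now on we fix $\mu>0$, take $q=q_\mu$, and let $\lambda\to\infty$. We write `whp' for `with probability $1-o(1)$'. All estimates are uniform over the types under consideration.

Call an integer $k\ge0$ \emph{small} if $k\le\lambda/\log^3\lambda$, and \emph{large} if $|k-\lambda|\le\lambda/\log^{3/2}\lambda$. By \eqref{eq:qmu}, $m_k=\lambda(\mu/\lambda)^{k/\lambda}$. This gives the following facts, the first by a Chernoff bound.
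\begin{itemize}
\item If $k\le2\lambda/\log^3\lambda$, then $m_k=\lambda-O(\lambda/\log^2\lambda)$, and $\Po(m_k)$ is large with probability $1-O(\lambda^{-2})$.
\item If $k$ or $k-1$ is large, then $m_k=\mu+o(1)$.
\item If $k\sim y\lambda$ with $y\in(0,1)$ fixed, then $m_k=\lambda^{1-y+o(1)}$.
\end{itemize}
We write $(s,k,d)\to(s',k',d')$ if, in a later generation, all descendants of a brood of the first type form a single brood of the second type. We allow $s'=0$. The first generation of $\cG(p,q)$ is a brood of type $(Z_1,0,0)$, which is whp of type (large, small, small).

\begin{lem}\label{lem:trans}
\begin{enumerate}
\item[(a)] $(1,k,d)\to(\Po(m_k),d,1)$.
\item[(b)] If $3\le s\le2\lambda$ and $k$ is small, then whp $(s,k,d)\to(\Po(m_d),1,s)$.
\item[(c)] If $\mu>1$ and $s,k$ are large, then whp $(s,k,1)\to(\text{large},\text{small},\text{small})$.
\item[(d)] If $\mu<1$, $s,k$ are large and $R$ is fixed, then whp the children of a brood of type $(s,k,1)$ include $R$ broods of type $(1,s,1)$.
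\end{enumerate}
\end{lem}

\begin{proof}
In (a), the offspring of the single member have no cousins, so they form a brood. The vertices at distance three from them are their $d$ great-grandparents.

For the other parts, note that the pairs of cousins among the offspring of a brood form a complete multipartite graph. Suppose all offspring of a brood of type $(s,k,d)$ merge into one vertex $v$, with $s'$ parents. Then $v$ has no siblings and one grandparent, and $k_v=d+s-s'$. Its children therefore form a brood of type
\begin{equation}\label{eq:collapse}
\big(\Po(m_{d+s-s'}),\,1,\,s'\big).
\end{equation}

In (b), whp every member has a large number of offspring. The multipartite graph then has $n\sim s\lambda$ vertices and minimum degree $\Delta\sim(s-1)\lambda$. So $q\Delta\ge(2-o(1))\log\lambda$, and by Lemma~\ref{lem:graph} whp all offspring merge. Now use \eqref{eq:collapse} with $s'=s$.

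In (c) and (d), each member has $\Po(\mu+o(1))$ offspring. Whp there are $n\sim\mu\lambda$ offspring in all, and no member has more than $\log\lambda$. Whp also $s'\sim(1-e^{-\mu})\lambda$ members have at least one offspring, and $n_1\sim\mu e^{-\mu}\lambda$ have exactly one. Condition on the offspring numbers.

If $\mu>1$, then $q\Delta\sim\mu\log\lambda$, and Lemma~\ref{lem:graph} again shows that whp all offspring merge. By \eqref{eq:collapse} and two applications of (b), whp
\[
(s,k,1)\to(s_1,1,s')\to(s_2,1,s_1)\to(s_3,1,s_2).
\]
Here $s_1\sim\Po(m_{1+s-s'})$ is whp $\lambda^{1-e^{-\mu}+o(1)}$, and $s_2\sim\Po(m_{s'})$ is whp $\lambda^{e^{-\mu}+o(1)}$. Both are small and at least $3$. Hence $s_3\sim\Po(m_{s_1})$ is whp large. This proves (c).

If $\mu<1$, let $Y$ count the offspring that are the only offspring of their parent and have no link. Each has one great-grandparent and $s-1$ other vertices at distance three, so it is a brood of type $(1,s,1)$. Conditionally,
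\[
\E Y=n_1(1-q)^{n-1}=\lambda^{1-\mu+o(1)}\to\infty,\qquad \E{Y(Y-1)}\le\E Y^2/(1-q).
\]
Chebyshev's inequality now proves (d).
\end{proof}

Broods of size two need a separate argument. For a set $F\subseteq I_n$ that contains all siblings of its members, call $u\in F$ a \emph{leaf} if it has exactly one sibling. Call $F$ \emph{connected} if it is connected under the sibling relation.

\begin{lem}\label{lem:star}
Let $F$ be such a set, connected, of fixed size at least $2$, and with $\ell$ leaves. Suppose $k_u\le2\lambda/\log^3\lambda$ for all $u\in F$. Condition on the numbers $c_u$, $u\in F$, being any large integers, as they are whp. Let $J$ be the number of offspring of $F$ with no link. Then
\[
\E J=\ell\mu+o(1)\qquad\text{and}\qquad\p{J=0}\ge e^{-\ell\mu}-o(1).
\]
Whp these $J$ offspring all come from leaves, and all other offspring merge into one vertex, whose set of parents is $F$.
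\end{lem}

\begin{proof}
Let $u,u'\in F$ be siblings. An offspring of $u$ has no link to the offspring of $u'$ with probability $(1-q)^{c_{u'}}\sim\mu/\lambda$. So the expected number of offspring of $u$ with no link at all is $\mu+o(1)$ if $u$ is a leaf, and $o(1)$ otherwise.

Having a link is an increasing event. Harris's inequality \cite{H60} states that increasing events under a product measure are positively correlated. Thus $\p{J=0}$ is at least the product of the probabilities of these events, which is $e^{-\ell\mu}+o(1)$.

Apply Lemma~\ref{lem:graph} to the complete bipartite graph between the offspring of siblings $u$ and $u'$. Whp all offspring with a link in this graph lie in one component. By the first paragraph, whp this component contains all but $o(\lambda)$ offspring of each of $u$ and $u'$. The components for two sibling pairs with a common member therefore intersect. Since $F$ is connected, they all merge into one vertex.
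\end{proof}

\subsection{Dependence on $q$}

Let $\vartheta(s,k,d)$ be the probability that a brood of type $(s,k,d)$ has infinitely many descendants, and let
\[
x:=\limsup_{\lambda\to\infty}\ \max\{\vartheta(s,k,d):s\text{ large},\ k\text{ and }d\text{ small}\}.
\]

\begin{lem}\label{lem:fixed}
For each fixed $s\ge1$, we have $\vartheta(s,k,d)\le x+o(1)$ uniformly over small $k$ and $d$.
\end{lem}

\begin{proof}
For $s=1$ and for $s\ge3$, this follows from Lemma~\ref{lem:trans}(a) and (b) respectively.

Let $s=2$, and let $F_j$ be the set of descendants after $j$ generations. The set $F_0$ is connected and has two leaves. Suppose that $F_j$ satisfies the hypotheses of Lemma~\ref{lem:star}, with at most two leaves. Then whp $F_{j+1}$ consists of a merged vertex $z$ and $J$ others, where $J$ is tight. Since $z$ is a sibling of all the others, $F_{j+1}$ is connected.

If $J=1$, then $F_{j+1}$ has two leaves. If $J\ge2$, then $z$ is not a leaf, and each leaf of $F_{j+1}$ is the only unmerged offspring of a leaf of $F_j$. So again there are at most two leaves. Moreover, each $v\in F_{j+1}$ has $k_v\le d+1+\sum_{i\le j}|F_i|$. By tightness, we may therefore apply Lemma~\ref{lem:star} repeatedly for any fixed number $r$ of generations, stopping when $J=0$.

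The probability that $J=0$ occurs within $r$ generations is at least $1-(1-e^{-2\mu})^r-o(1)$. When it occurs, the children of $z$ form a brood. Its size is whp large, and the other two entries of its type are tight. Hence $\vartheta(2,k,d)\le x+(1-e^{-2\mu})^r+o(1)$, and we let $r\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:nonmono}(ii)]
Two applications of Lemma~\ref{lem:trans}(b) show that, whp,
\begin{equation}\label{eq:cycle}
(\text{large},\text{small},\text{small})\to(\text{large},1,\text{large})\to(\Po(\mu+o(1)),1,\text{large}).
\end{equation}

Suppose first that $1<\mu\le\frac65$. We bound $\vartheta(s,1,d)$ for fixed $s\ge1$ and large $d$.

If $s=1$, Lemma~\ref{lem:trans}(a) leads whp to type $(\text{large},d,1)$. Part (c) then gives $\vartheta(1,1,d)\le x+o(1)$.

If $s\ge3$, Lemma~\ref{lem:trans}(b) leads whp to type $(\Po(\mu+o(1)),1,s)$. Lemma~\ref{lem:fixed} then gives $\vartheta(s,1,d)\le(1-e^{-\mu})x+o(1)$.

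If $s=2$, Lemma~\ref{lem:star} shows that whp the brood has $1+J$ children, where $\E J=2\mu+o(1)$. Each child $v$ has $k_v\in\{d,d+1\}$, and so has $\Po(\mu+o(1))$ offspring. The total number of these offspring is tight and $q\to0$, so whp there is no link among them. The offspring of each child $v$ then form a brood, and all three entries of its type are tight. By Lemma~\ref{lem:fixed} and a union bound,
\[
\vartheta(2,1,d)\le(1+2\mu)(1-e^{-\mu})x+o(1).
\]

Combining these bounds with \eqref{eq:cycle} gives $x\le\gamma(\mu)x$, where
\[
\gamma(\mu):=\mu e^{-\mu}+(1-e^{-\mu})\big(\p{\Po(\mu)\ge2}+\mu^3e^{-\mu}\big).
\]
The first term is at most $e^{-1}<0.37$. The second is increasing on $[1,\frac65]$, and at $\mu=\frac65$ it is less than $0.699\times0.858<0.6$. So $\gamma(\mu)<1$ and $x=0$. Since $\theta(p,q_\mu)\le x+o(1)$, the first limit follows.

Now suppose that $\mu<1$, and call a brood \emph{good} if it has type $(1,\text{large},1)$. Fix $R$. By \eqref{eq:cycle} and Lemma~\ref{lem:trans}(a) and (d), a brood of type (large, small, small) has $R$ good broods in one later generation with probability at least $\mu e^{-\mu}-o(1)$. By two applications of Lemma~\ref{lem:trans}(a), a good brood leads to type $(1,1,1)$, and then to type $(\text{large},1,1)$, with probability $\mu e^{-\mu}+o(1)$.

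Let $\alpha:=\frac12(\mu e^{-\mu})^2$ and $R_0:=\lceil2/\alpha\rceil$. For all large $\lambda$, every good brood thus gives rise to $R_0$ good broods with probability at least $\alpha$. By Lemma~\ref{lem:brood}, the good broods dominate a Galton--Watson process with $R_0$ offspring with probability $\alpha$, and none otherwise. This process is supercritical, and its survival probability $\kappa>0$ does not depend on $\lambda$. Starting from the first generation of $\cG(p,q)$, we obtain
\[
\liminf_{p\to\infty}\theta(p,q_\mu)\ge\mu e^{-\mu}\big(1-(1-\kappa)^R\big),
\]
and we let $R\to\infty$. The last assertion of the theorem follows from the two limits and the fact that $\theta(p,0)\to1$.
\end{proof}

\appendix
\section{Appendix}

The following lemma is the connectivity argument of Erd\H os and R\'enyi \cite{ER}, in the form needed above.

\begin{lem}\label{lem:graph}
Let $\lambda\to\infty$ and $q\sim\lambda^{-1}\log\lambda$. Take a complete multipartite graph with $n$ vertices and minimum degree $\Delta\ge n/3$, and keep each edge independently with probability $q$. If $q\Delta\ge0.9\log\lambda$, then whp at most one component has more than one vertex. If $q\Delta\ge(1+\eps)\log\lambda$ for a fixed $\eps>0$, then whp the graph is connected.
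\end{lem}

\begin{proof}
Let the parts have sizes $n_i$, so that $n_i\le n-\Delta$. Consider a set of $t$ vertices, with $t_i$ of them in the $i$th part. By the Cauchy--Schwarz inequality, $\sum_it_i^2/n_i\ge t^2/n$. So the number of edges leaving the set is
\[
t(n-t)-\sum_in_i\Big(t_i-\frac{t_i^2}{n_i}\Big)\ge t(n-t)-(n-\Delta)\Big(t-\frac{t^2}n\Big)=\Delta t\Big(1-\frac tn\Big).
\]
Put $y:=q\Delta$. For large $\lambda$ we have $nq\le3y$, $q^{-1}\le\lambda$ and $n\ge\lambda/2$. By Cayley's formula, the expected number of components with $t$ vertices is at most
\[
\binom ntt^{t-2}q^{t-1}e^{-yt(1-t/n)}\le\lambda\big(9ye^{-y(1-t/n)}\big)^t .
\]
For large $\lambda$, the bracket is at most $\lambda^{-0.8}$ when $t\le n/10$, and at most $\frac12$ when $t\le n/2$. The sum over $2\le t\le n/2$ is therefore at most $2\lambda^{-0.6}+2\lambda2^{-n/10}=o(1)$. At most one component has more than $n/2$ vertices, so the first claim follows.

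The expected number of isolated vertices is at most $ne^{-y}\le3\lambda ye^{-y}$. This is $o(1)$ when $y\ge(1+\eps)\log\lambda$, which proves the second claim.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AN} K.~B. Athreya and P.~E. Ney. \emph{Branching Processes}. Springer, 1972.

\bibitem{BE} P.~Borwein and T.~Erd\'elyi. \emph{Polynomials and Polynomial Inequalities}. Springer, 1995.

\bibitem{ER} P.~Erd\H os and A.~R\'enyi. On random graphs I. \emph{Publ. Math. Debrecen} 6 (1959), 290--297.

\bibitem{EPS} L.~Eslava, S.~Penington and F.~Skerman. A branching process with deletions and mergers that matches the threshold for hypercube percolation. arXiv:2104.04407, 2021.

\bibitem{GP} A.~Georgakopoulos and C.~Panagiotis. Analyticity results in Bernoulli percolation. arXiv:1811.07404, 2018.

\bibitem{HS95} T.~Hara and G.~Slade. The self-avoiding-walk and percolation critical points in high dimensions. \emph{Combin. Probab. Comput.} 4 (1995), 197--215.

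\bibitem{H60} T.~E. Harris. A lower bound for the critical probability in a certain percolation process. \emph{Proc. Cambridge Philos. Soc.} 56 (1960), 13--20.

\bibitem{HS05} R.~van der Hofstad and G.~Slade. Asymptotic expansions in $n^{-1}$ for percolation critical values on the $n$-cube and $\Z^n$. \emph{Random Structures Algorithms} 27 (2005), 331--357.

\bibitem{HS06} R.~van der Hofstad and G.~Slade. Expansion in $n^{-1}$ for percolation critical values on the $n$-cube and $\Z^n$: the first three terms. \emph{Combin. Probab. Comput.} 15 (2006), 695--713.

\bibitem{JRW} S.~Janson, O.~Riordan and L.~Warnke. Sesqui-type branching processes. arXiv:1706.00283, 2017.

\bibitem{K81} H.~Kesten. Analyticity properties and power law estimates of functions in percolation theory. \emph{J. Statist. Phys.} 25 (1981), 717--756.

\end{thebibliography}

\end{document}
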